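\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\title{A short proof of the coarea formula for Sobolev mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\f}{\bar f}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avint}{-\!\!\!\!\!\!\int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mal\'y, Swanson and Ziemer that a
precisely represented mapping from $\R^n$ to $\R^m$ with gradient in $L^p$,
$p>m$, or more generally in $L^{m,1}$, has a rectifiable graph and satisfies
the coarea formula. The proof applies a weak type inequality in $\R^{n+m}$ to
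one explicit function concentrated near the graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $1\le m\le n$. For a Lipschitz mapping
$f:\Omega\to\R^m$ and a measurable set $E\subset\Omega$, Federer's coarea
formula \cite{F} reads
\begin{equation}\label{coarea}
\int_E |J_mf(x)|\,dx=\int_{\R^m}\hm^{n-m}(E\cap f^{-1}(y))\,dy .
\end{equation}
Its companion is the area formula for the graph mapping $\f(x)=(x,f(x))$,
\begin{equation}\label{area}
\hm^n(\f(E))=\int_E|J_n\f(x)|\,dx .
\end{equation}
Here $J_k$ is the vector of $k\times k$ minors of the differential. For
Sobolev mappings the case $m=1$ is due to Federer \cite{GMT}, and the case
$m=n$ to Marcus and Mizel \cite{MMi} and, in the Lorentz scale, to Kauhanen,
Koskela and Mal\'y \cite{KKM}. Mal\'y, Swanson and Ziemer settled the general
case in the following two theorems \cite[Theorems 1.1--1.3]{MSZ}, of which we
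give a new proof.

\begin{theorem}\label{t:main}
Let $1\le m\le n$, and let $p>m$ or $p\ge m=1$. If
$f\in W^{1,p}_{\loc}(\Omega;\R^m)$ is precisely represented, then
\begin{enumerate}
\item[(i)] the graph $\f(\Omega)$ is countably $\hm^n$ rectifiable;
\item[(ii)] almost every level set $f^{-1}(y)$ is countably $\hm^{n-m}$
rectifiable;
\item[(iii)] \eqref{coarea} and \eqref{area} hold for every measurable
$E\subset\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:lorentz}
Let $1\le m\le n$. Conclusions {\rm(i)--(iii)} hold for every precisely
represented $f\in W^{1,1}_{\loc}(\Omega;\R^m)$ with
$|\nabla f|\in L^{m,1}_{\loc}(\Omega)$.
\end{theorem}

The difficulty is to show that the graph over a null set is $\hm^n$ null. The
proof in \cite{MSZ} estimates the projections to $\R^n$ of small pieces of the
graph. It returns to the graph through a criterion of Rad\'o--Reichelderfer
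type, which rests on a measurability lemma and two density theorems. The
Lorentz case passes through Orlicz spaces, and takes its capacitary estimate
and its Lebesgue point theorem from a second paper \cite{MSZ2}. Marola and
Ziemer \cite{MZ} use the same criterion in metric spaces. Mal\'y \cite{Ma}
treats the level sets in metric spaces by means of versions of Frostman's
lemma and of the Muckenhoupt--Wheeden inequality.

We work in $\R^{n+m}$ instead. In every dimension, the $L^{m,1}$ norm of the
gradient of a function controls the Hausdorff content of codimension $m$ of
the set where the function is large. In $\R^{n+m}$ this content is
$\hm^n_\infty$, the one we wish to estimate. The function
\begin{equation}\label{tube}
u(x,y)=\bigl(2r-|x-x_0|-|y-f(x)|\bigr)^+
\end{equation}
exceeds $r$ on the whole graph over $B(x_0,r)$, however much $f$ oscillates,
and Fubini's theorem bounds the norm of its gradient. This observation
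replaces the criterion and its supporting results. We know of no earlier use
of it, although for $m=1$ it is akin to Federer's use of the subgraph in
\cite[4.5.9]{GMT}.

The inequality applied to $u$ and the existence of Lebesgue points are known
results. We prove both in Section~\ref{s:cap} from Poincar\'e's inequality,
Frostman's lemma and the $5r$ covering lemma. No Orlicz spaces, capacity
theory or BV theory are used, and nothing about $L^{m,1}$ beyond its
definition. The proof is complete at the end of Section~\ref{s:graph}.

The last section is a supplement on the borderline case $p=m$.

\begin{theorem}\label{t:hoelder}
Let $1\le m\le n$. Conclusions {\rm(i)--(iii)} hold for every H\"older
continuous $f\in W^{1,m}_{\loc}(\Omega;\R^m)$.
\end{theorem}

For such mappings (ii) and \eqref{coarea} are \cite[Theorem 1.4]{MSZ}. That
paper obtains (i) and \eqref{area} with integralgeometric measure, and leaves
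the case of Hausdorff measure open.

\section{Preliminaries}

We write $|A|$ for Lebesgue measure, $u_A$ for the mean of $u$ over $A$, and
$Mu(x)=\sup_{r>0}|u|_{B(x,r)}$. Balls are open, and $2B$ is concentric with
$B$ and has twice its radius. Constants $C$ depend only on the dimensions.

A mapping $f$ is \emph{precisely represented} if each component satisfies
$f^i(x)=\lim_{r\to0}(f^i)_{B(x,r)}$ wherever this limit exists. We call $x$ a
\emph{Lebesgue point} of $f$ if the mean of $|f-f(x)|$ over $B(x,r)$ tends to
$0$ with $r$. A set is \emph{countably $\hm^q$ rectifiable} if $\hm^q$ almost
all of it is covered by countably many Lipschitz images of subsets of $\R^q$.

The Lorentz space $L^{m,1}(U)$ is defined by the finiteness of
\[
\|g\|_{L^{m,1}(U)}=\int_0^\infty\bigl|U\cap\{|g|>t\}\bigr|^{1/m}\,dt .
\]
When $U$ is the whole space we write $\|g\|_{m,1}$. We have $L^{1,1}=L^1$, and
$L^p_{\loc}\subset L^{m,1}_{\loc}$ for $p>m$ by Chebyshev's inequality. Thus
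Theorem~\ref{t:lorentz} contains Theorem~\ref{t:main}.

The Hausdorff content $\hm^q_\infty$ is defined like $\hm^q$, but with no
restriction on the diameters of the covering sets. It is countably subadditive
and has the same null sets as $\hm^q$. If $A\subset\R^n$, $y\in\R^m$,
$0<\delta\le R$ and $\diam A\le\delta$, then covering $\overline B(y,R)$ by
$C(R/\delta)^m$ cubes of side $\delta$ gives
\begin{equation}\label{product}
\hm^n_\infty\bigl(A\times\overline B(y,R)\bigr)\le CR^m\delta^{n-m}.
\end{equation}
Summing over a covering of $Z\subset\R^n$, we see that
\begin{equation}\label{cylinder}
\hm^{n-m}(Z)=0\quad\text{implies}\quad\hm^n(Z\times\R^m)=0 .
\end{equation}

For a scalar or vector valued $u\in W^{1,1}(B)$, where $B=B(x,r)\subset\R^d$,
we have
\begin{gather}
\avint_B|u-u_B|\le Cr\,|\nabla u|_B,\label{poincare}\\
|u_{B(x,r)}-u_{B(x,\rho)}|\le\int_\rho^r|\nabla u|_{B(x,s)}\,ds,
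\qquad 0<\rho<r.\label{means}
\end{gather}
The first is Poincar\'e's inequality. The second follows for smooth $u$ by
differentiating in $s$ the mean of $u(x+sz)$ over $|z|<1$, and in general by
approximation.

We use the $5r$ covering lemma: any family of balls in $\R^d$, open or closed,
with bounded radii has a countable disjoint subfamily whose fivefold
enlargements cover its union. We also use Whitney's covering: a bounded open
set $U$ is a countable union of balls $B_i$ with
\begin{equation}\label{whitney}
\overline{2B_i}\subset U,\qquad\sum_i\chi_{2B_i}\le C .
\end{equation}
(Apply the $5r$ lemma to the balls $B(x,\dist(x,\partial U)/20)$, $x\in U$,
and let $B_i$ be the enlarged balls. Those with $z\in2B_i$ have radii
comparable to $\dist(z,\partial U)$, so a comparison of volumes bounds their
number.)

\begin{lemma}[Frostman; see {\cite[Theorem 8.8]{M}}]\label{l:frostman}
Let $G\subset\R^d$ be a bounded open set and $q\in\{0,\dots,d\}$. There is a
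finite Borel measure $\nu$ concentrated on $G$ such that
$\hm^q_\infty(G)\le C\nu(G)$ and $\nu(B(x,s))\le s^q$ for all $x\in\R^d$,
$s>0$.
\end{lemma}

For $q=0$ and $G\neq\emptyset$ one takes a Dirac mass.

\section{Lusin's condition (N)}

We say that $\f$ satisfies \emph{condition} (N) if $\hm^n(\f(N))=0$ for every
$N\subset\Omega$ with $|N|=0$. The following reduction is standard, cf.\
\cite[Section 3]{MSZ}.

\begin{theorem}\label{t:N}
If $f\in W^{1,1}_{\loc}(\Omega;\R^m)$, $1\le m\le n$, and $\f$ satisfies
condition {\rm(N)}, then {\rm(i)--(iii)} hold.
\end{theorem}

\begin{proof}
By the Lipschitz approximation of Sobolev functions \cite[\S6.6.3]{EG},
$\Omega$ is the disjoint union of a null set $N$ and measurable sets
$E_1,E_2,\dots$ such that $f=f_k$ and $\nabla f=\nabla f_k$ on $E_k$, with
$f_k:\R^n\to\R^m$ Lipschitz. Lipschitz mappings satisfy (i)--(iii)
\cite[3.2.3, 3.2.11, 3.2.15]{GMT}. Apply this to $f_k$ on $E\cap E_k$ and sum
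over $k$, noting that the sets $\f(E\cap E_k)$ are disjoint and $\hm^n$
measurable. It remains to see that $N$ contributes nothing.

For the graph this is the hypothesis. For the level sets, cover $\f(N)$ by
balls $B((x_i,y_i),r_i)$ with $\sum r_i^n<\eps$. Then
\[
\hm^{n-m}_\infty(N\cap f^{-1}(y))\le C\sum_i r_i^{n-m}\chi_{B(y_i,r_i)}(y),
\]
and the right side has integral at most $C\eps$. Since $\eps$ is arbitrary,
the left side vanishes for almost every $y$.
\end{proof}

\section{Capacitary estimates}\label{s:cap}

For measurable $g\ge0$ on $\R^d$ put
\[
Vg(x)=\int_0^\infty g_{B(x,s)}\,ds .
\]
This function is lower semicontinuous by Fatou's lemma. For $d\ge2$ it is a
multiple of the Riesz potential of order one. The next lemma is a weak form of
a trace theorem of Korobkov and Kristensen \cite{KK}; see also
\cite{MSZ2,MPS}. The weak form needs only the classical separation of small
and large radii, as in Adams \cite{A}.

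\begin{lemma}\label{l:potential}
Let $2\le m\le d$, $0\le g\in L^{m,1}(\R^d)$ and $\tau>0$. If $Vg>\tau$ on a
bounded set $E$, then $\hm^{d-m}_\infty(E)\le C\tau^{-m}\|g\|_{m,1}^m$.
\end{lemma}

\begin{proof}
Choose a bounded open set $G$ with $E\subset G\subset\{Vg>\tau\}$. Let $\nu$
be given by Lemma~\ref{l:frostman} with $q=d-m$, and put $a=\nu(G)$. For
measurable $A\subset\R^d$, Fubini's theorem gives
\[
\int(\chi_A)_{B(x,s)}\,d\nu(x)=\frac1{|B(0,s)|}\int_A\nu(B(y,s))\,dy
\le C|A|s^{-m}.
\]
The left side is also at most $a$. Since $m>1$,
\[
\int V\chi_A\,d\nu\le\int_0^\infty\min\{a,\,C|A|s^{-m}\}\,ds
\le Ca^{1-1/m}|A|^{1/m}.
\]
Take $A=\{g>t\}$ and integrate in $t$ to obtain
\[
\tau a\le\int Vg\,d\nu\le Ca^{1-1/m}\|g\|_{m,1}.
\]
As $a$ is finite,
$\hm^{d-m}_\infty(E)\le Ca\le C\tau^{-m}\|g\|^m_{m,1}$.
\end{proof}

For $m=1$ the following estimate is a form of the boxing inequality
\cite{G,Fl,FZ}. We use the usual balls of density one half, with a level
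chosen by differentiation as in \cite[Lemma 5.1]{MSZ}.

\begin{theorem}\label{t:weak}
Let $1\le m\le d$, $u\in W^{1,1}(\R^d)$ and $\tau>0$. If $Mu>\tau$ on a
bounded set $E$, then
\[
\hm^{d-m}_\infty(E)\le C\tau^{-m}\|\nabla u\|_{m,1}^m .
\]
\end{theorem}

\begin{proof}
Replacing $u$ by $|u|/\tau$, we may assume that $u\ge0$ and $\tau=1$. Letting
$r\to\infty$ in \eqref{means} gives $Mu\le V|\nabla u|$, so
Lemma~\ref{l:potential} settles the case $m\ge2$.

Let $m=1$ and $I=\int|\nabla u|$. The function
$\psi(t)=\int_{\{u\le t\}}|\nabla u|$ is nondecreasing with values in $[0,I]$,
so $\psi'(t)\le2I$ for some $t\in(0,\frac12)$. The set $A=\{u>t\}$ has finite
measure. The functions $w_j=\min\{1,j(u-t)^+\}$ tend to $\chi_A$ in $L^1$, and
$\int|\nabla w_j|\to\psi'(t)$. Hence a subsequence of the measures
$(|\nabla u|+|\nabla w_j|)\,dx$ converges weakly$^*$ to a measure $\sigma$ of
mass at most $3I$. Passing to the limit in \eqref{poincare} shows that every
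ball $B$ of radius $r$ satisfies
\begin{equation}\label{box}
\avint_B|u-u_B|+\avint_B|\chi_A-(\chi_A)_B|\le Cr^{1-d}\sigma(\overline B).
\end{equation}

Given $x\in E$, take a ball $B$ centered at $x$ with $u_B>1$. If
$|A\cap B|\le\frac12|B|$, then $u<\frac12$ on at least half of $B$, and the
first term of \eqref{box} is at least $\frac14$. Otherwise increase the radius
until $|A\cap B|=\frac12|B|$; the second term then equals $\frac12$. In both
cases we have a ball centered at $x$ with $r^{d-1}\le C\sigma(\overline B)$
and $|B|\le\max\{\|u\|_{L^1},2|A|\}$. The $5r$ lemma, applied to the closures
of these balls, gives $\hm^{d-1}_\infty(E)\le C\sigma(\R^d)\le CI$.
\end{proof}

We can now recover the Lebesgue point theorems of \cite{FZ} and \cite{MSZ2} in
the form we need.

\begin{cor}\label{c:lebesgue}
If $f$ is as in Theorem~\ref{t:lorentz}, then $\hm^{n-m}$ almost every point
of $\Omega$ is a Lebesgue point of $f$.
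\end{cor}

\begin{proof}
Put
\[
\omega(x)=\limsup_{r,\rho\to0}\ \avint_{B(x,r)}|f-f_{B(x,\rho)}| .
\]
If $\omega(x)=0$, then the means $f_{B(x,r)}$ converge, their limit is $f(x)$
because $f$ is precisely represented, and $x$ is a Lebesgue point. So it
suffices to show that $\omega$ vanishes $\hm^{n-m}$ almost everywhere. This is
a local assertion.

If $m\ge2$, we may assume that $\Omega$ is bounded and that
$g=|\nabla f|\chi_\Omega\in L^{m,1}(\R^n)$. Let $\delta$ be small and
$r,\rho<\delta$. Since $g_{B(x,r)}\le2^ng_{B(x,s)}$ for $r\le s\le2r$,
\eqref{poincare} and \eqref{means} give
\[
\avint_{B(x,r)}|f-f_{B(x,\rho)}|\le C\int_0^{2\delta}g_{B(x,s)}\,ds .
\]
Thus $\omega=0$ wherever $Vg<\infty$. Now let $\tau\to\infty$ in
Lemma~\ref{l:potential}.

If $m=1$, we may multiply by a cutoff function and assume that
$f\in W^{1,1}(\R^n)$ has compact support. For $\varphi\in C_c^\infty(\R^n)$ we
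have $\omega\le2M(f-\varphi)$. By Theorem~\ref{t:weak},
\[
\hm^{n-1}_\infty(\{\omega>2\tau\})\le C\tau^{-1}\|\nabla(f-\varphi)\|_{L^1}
\]
for each $\tau>0$, and the choice of $\varphi$ makes the right side
arbitrarily small.
\end{proof}

\section{Application to the graph}\label{s:graph}

\begin{theorem}\label{t:ball}
Let $f\in W^{1,1}_{\loc}(\Omega;\R^m)$ and $h=2+|\nabla f|$. Let $B=B(x_0,r)$
satisfy $\overline{2B}\subset\Omega$, and let $A\subset B$ be a set of
Lebesgue points of $f$ on which $f$ is bounded. Then
\[
\hm^n_\infty(\f(A))\le C\|h\|^m_{L^{m,1}(2B)} .
\]
\end{theorem}

\begin{proof}
Define $u$ by \eqref{tube} on $\Omega\times\R^m$, and by $0$ elsewhere in
$\R^{n+m}$. It is bounded and vanishes outside the set
\[
T=\{(x,y):x\in2B,\ |y-f(x)|<2r\},
\]
whose vertical sections are balls of radius $2r$ in $\R^m$. Being a Lipschitz
function of $(x,y-f(x))$ on $\Omega\times\R^m$, $u$ is weakly differentiable,
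and $|\nabla u(x,y)|\le h(x)\chi_T(x,y)$ almost everywhere. By Fubini's
theorem, $u\in W^{1,1}(\R^{n+m})$ and
$|\{|\nabla u|>t\}|\le Cr^m|2B\cap\{h>t\}|$ for $t>0$. Therefore
\[
\|\nabla u\|_{m,1}\le Cr\|h\|_{L^{m,1}(2B)} .
\]

Let $a\in A$ and $0<\rho<r$. On the ball $B(\f(a),\rho)\subset\R^{n+m}$ we have
\[
u(x,y)\ge2r-|a-x_0|-2\rho-|f(x)-f(a)| .
\]
The mean of $|f(x)-f(a)|$ over this ball is at most $C$ times its mean over
$B(a,\rho)$, which tends to $0$ with $\rho$. Hence
$Mu(\f(a))\ge2r-|a-x_0|>r$. Apply Theorem~\ref{t:weak} with $d=n+m$, $\tau=r$
and $E=\f(A)$.
\end{proof}

It remains to sum over balls. The superadditivity of $\|h\|^m_{L^{m,1}}$ used
for this is well known, see e.g.\ \cite{HKK}.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:lorentz}]
Let $f$ be as in Theorem~\ref{t:lorentz} and let $|N|=0$. By
Theorem~\ref{t:N} we need only show that $\hm^n_\infty(\f(N))=0$. By countable
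subadditivity we may assume that $\Omega$ is bounded, that
$h=2+|\nabla f|\in L^{m,1}(\Omega)$, and that $f$ is bounded on $N$. By
Corollary~\ref{c:lebesgue} and \eqref{cylinder} we may also assume that $N$
consists of Lebesgue points.

Let $U$ be open with $N\subset U\subset\Omega$, and cover $U$ by balls $B_i$
satisfying \eqref{whitney}. Theorem~\ref{t:ball} and Minkowski's integral
inequality in $\ell^m$ give
\begin{align*}
\hm^n_\infty(\f(N))
&\le C\sum_i\Bigl(\int_0^\infty|2B_i\cap\{h>t\}|^{1/m}\,dt\Bigr)^m\\
&\le C\Bigl(\int_0^\infty\Bigl(\sum_i|2B_i\cap\{h>t\}|\Bigr)^{1/m}dt\Bigr)^m\\
&\le C\Bigl(\int_0^\infty|U\cap\{h>t\}|^{1/m}\,dt\Bigr)^m .
\end{align*}
The last integral tends to $0$ as $|U|\to0$, by dominated convergence.
\end{proof}

\section{H\"older continuous mappings}

Here we cover the graph directly, using Calder\'on--Zygmund cubes. The
iteration that exploits H\"older continuity is modeled on the one used for
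$m=n$, where the result is due to Mal\'y and Martio \cite{MM}; see
\cite[Section 3.3]{KMZ}. We run it over levels of the gradient rather than
over radii.

\begin{proof}[Proof of Theorem~\ref{t:hoelder}]
By Theorem~\ref{t:main} we may assume that $m\ge2$. Let $\alpha$ be the
H\"older exponent, let $g=1+|\nabla f|$, and let $P$ be a half-open cube with
$\overline P\subset\Omega$. For $k\ge0$ put $\lambda_k=2^kg_P$, and let
$\mathcal S_k$ consist of the maximal dyadic subcubes $Q$ of $P$ with
$g_Q\ge\lambda_k$. Thus $\mathcal S_0=\{P\}$. Since the dyadic maximal
operator $M_P$ of $P$ is bounded on $L^m(P)$,
\begin{equation}\label{packing}
\sum_k\sum_{Q\in\mathcal S_k}\lambda_k^m|Q|\le2\int_P(M_Pg)^m\le C\int_Pg^m .
\end{equation}

Fix $x\in P$. If $x$ lies in a cube $Q_k\in\mathcal S_k$, let $\ell_k$ be its
side and put $d_k=|f(x)-f_{Q_k}|$. Otherwise put $Q_k=\emptyset$ and $d_k=0$.
Suppose $Q_k\ne\emptyset$. Every dyadic cube $Q$ with $x\in Q\subset Q_k$ and
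$Q\not\subset Q_{k+1}$ has $g_Q<2\lambda_k$. By Poincar\'e's inequality on
cubes, the means of $f$ over $Q$ and over any child of $Q$ differ by at most
$C\lambda_k\ell(Q)$, where $\ell(Q)$ is the side of $Q$. Summing over these
cubes, and using the continuity of $f$ if $Q_{k+1}=\emptyset$, we obtain
\[
d_k\le d_{k+1}+C_0\lambda_k\ell_k,\qquad C_0=C_0(m,n).
\]

Choose $K=K(m,n,\alpha)\ge1$ with $\theta:=1-C_0/K>2^{-\alpha}$. We claim that
$d_k\le K\lambda_k\ell_k$ for some $k$ with $Q_k\neq\emptyset$. If not,
induction shows that every $Q_k$ is nonempty and that $d_k\ge\theta^kd_0>0$.
But then also $\ell_k\le d_k/\lambda_k\le2^{-k}\diam f(P)$, so H\"older
continuity gives $d_k=O(2^{-k\alpha})$, a contradiction.

Thus $\f(P)$ is covered by the sets
$Q\times\overline B(f_Q,K\lambda_k\ell(Q))$ with $k\ge0$ and
$Q\in\mathcal S_k$. By \eqref{product} and \eqref{packing},
\[
\hm^n_\infty(\f(P))\le CK^m\int_Pg^m .
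\]
Every open $U\subset\Omega$ is a countable disjoint union of such cubes $P$,
so the same inequality holds for $U$. Hence $\f$ satisfies condition (N), and
Theorem~\ref{t:N} applies.
\end{proof}

\end{document}
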